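# Trembling without a Prediction: Approval Voting Is Not Generically Determinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voting rule is generically determinate if, for almost all utilities, its Nash equilibria induce finitely many lotteries over winners. Plurality and negative plurality have this property. For approval voting, it was known only with three candidates. We show that it fails in general. For every $m\ge9$ candidates and $n\ge16$ voters, there is an open set of utilities on which one candidate's equilibrium winning probability fills an interval. All the equilibria we construct are trembling-hand perfect. The construction keeps two score gaps odd, which makes indifference conditions of two different voters coincide whatever their utilities. Generic determinacy also fails for $t$-approval, for every $t\ge8$ and sufficiently many candidates. Insincere ballots are essential: with any number of candidates, sincere approval equilibria generically induce finitely many outcomes.

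## 1 Introduction

A committee is about to choose its chair by approval voting. An analyst knows every member's utility for every candidate and trusts the members to play an equilibrium. She expects several forecasts, since voters can coordinate in several ways. Instead she finds a continuum, along which one candidate's chances rise steadily. She suspects a coincidence in her data and perturbs every utility, but the continuum is still there. She lets the members make occasional mistakes, and it survives that too. Has she miscalculated, or can an election really behave this way?

For generic payoffs, a finite game has finitely many equilibria [7]. An election, however, assigns the same payoff to all ballot profiles with the same winners, so perturbing the utilities of candidates never makes its payoff table generic. Finiteness must be examined rule by rule. De Sinopoli [4] proved it for plurality. De Sinopoli, Iannantuoni, and Pimienta [6] proved it for negative plurality and for approval voting with three candidates. Whether approval voting has the property for every number of candidates has, to our knowledge, remained open.

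The difficulty is that each mixing probability normally comes with one indifference equation. A continuum needs a redundant equation, and the redundancy must survive every perturbation of utilities. We obtain it from parity, which also plays a role in the work of Weigel, Berriaud, and Wattenhofer [17], who study plurality dynamics. They remove a voter's own ballot from the count and compare her options on the least costly trembles that make her pivotal. A ballot moving between two rivals changes their gap by two, so parity governs which pivotal events occur. We use parity to design these events, and the ordering of trembles to show that the resulting equilibria are perfect.

**Contributions.** Section 4 shows that, for any number of candidates, equilibria in sincere ballots generically induce finitely many outcomes.

Section 5 contains the main result: approval voting is not generically determinate with nine or more candidates, even under trembling-hand perfection. The same construction gives positional scoring rules that are not generically determinate. We do not decide the approval cases with four to eight candidates.

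## 2 Related work

**Generic finiteness.** Kreps and Wilson [10] prove generic finiteness of equilibrium outcomes in extensive games, and Kohlberg and Mertens [9] use it to obtain strategically stable outcomes. Govindan and McLennan [8] show that finiteness can fail when different strategy profiles share an outcome. Kukushkin, Litan, and Marhuenda [11] give a two-player example. These game forms are built for the purpose, whereas ours is fixed by the voting rule. Our dimension count in Section 4 follows the standard semialgebraic approach [1, 8].

**Determinacy of voting games.** The closest results are the positive theorems of [4, 6]. Meroni and Pimienta [13] prove counterparts for Poisson electorates, again covering approval voting only up to three candidates.

**Sincerity under approval voting.** With three candidates, undominated ballots are sincere [3]. Large-electorate models also produce sincere responses [12, 14]. In finite elections, even strong refinements allow insincere ballots [5].

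**Trembles and pivotal events.** Obraztsova et al. [15] apply Selten's perfection [16] to plurality, and Weigel et al. [17] analyze the induced dynamics. They use vanishing trembles to select a unique response. We use them to show that an entire curve of equilibria survives.

## 3 Model: Ballots, Trembles, and Generic Utilities

There are $n$ voters and a set $M$ of $m$ candidates. A *ballot* is a subset of $M$, and a candidate's *score* is the number of ballots containing her. The winner is drawn uniformly from the candidates with the highest score.

A mixed profile $\sigma$ induces an *outcome* $\pi(\sigma)$, the vector of winning probabilities. Voter $i$ has utilities $u_i\in\mathbb R^M$ and receives $u_i\cdot\pi(\sigma)$. We write $\mathbf e_X$ for the unit vector of candidate $X$. A ballot is *sincere* if the voter strictly prefers every candidate on it to every candidate not on it.

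**Trembling-hand equilibria.** An equilibrium $\sigma$ is *perfect* if it is a limit of completely mixed profiles against each of which every $\sigma_i$ is a best response [16].

**Generic determinacy.** A rule is *generically determinate* for $(m,n)$ if its Nash equilibria induce finitely many outcomes for all $u\in\mathbb R^{nm}$ outside a null set.

**Lemma 1 (Adding candidates).** *Fix the other ballots, and add a set $T$ of new candidates to one ballot. The winning probability of each candidate in $T$ weakly increases, and that of each other candidate weakly decreases.*

*Proof.* At scores $v$, the winning probability of $X$ is nonincreasing in every difference $v_Y-v_X$. These differences weakly decrease if $X\in T$ and weakly increase otherwise. ∎

## 4 Determinacy under Sincere Voting

A voter who mixes over $d+1$ ballots contributes $d$ unknowns. If her indifference places $d$ independent restrictions on her utilities, no dimension is left for a continuum. Sincerity guarantees this independence once equivalent ballots are merged.

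**Theorem 2 (Sincere equilibria).** *For all $m$ and $n$, and all utilities outside a closed null set, the approval equilibria using only sincere ballots induce finitely many outcomes.*

*Proof.* Discard the finitely many hyperplanes on which a voter values two candidates equally. In a sincere equilibrium $\sigma$, the support of voter $i$ is a chain $U_0\subset\dots\subset U_{d_i}$. Put
$$T_k=U_k\setminus U_{k-1},\qquad w_k=\pi(U_k,\sigma_{-i})-\pi(U_{k-1},\sigma_{-i}).$$
Indifference gives $u_i\cdot w_k=0$.

If $w_k=0$, Lemma 1 shows that the two ballots give the same lottery against every pure profile in the others' supports. Moving all weight from one to the other then preserves the outcome and every voter's indifference on her support. Only these two properties are used below, so we may assume that every $w_k$ is nonzero.

We claim that each voter's vectors $w_k$ are linearly independent. Suppose $\sum_k c_kw_k=0$, with $P=\{k:c_k>0\}$ nonempty. Let $T=\bigcup_{k\in P}T_k$, and let $w_k(T)$ be the sum of the entries of $w_k$ on $T$. By Lemma 1, $w_k(T)\ge0$ for $k\in P$ and $w_k(T)\le0$ otherwise. All terms of $\sum_k c_kw_k(T)=0$ are therefore zero.

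Hence $w_k$ vanishes outside $T$ for $k\in P$. For $k=\min P$, it moves positive probability from $T\setminus T_k$ to the strictly preferred set $T_k$. This contradicts $u_i\cdot w_k=0$.

Now fix a chain of ballots for every voter. Consider the pairs $(\sigma,u)$ with these supports for which each voter's vectors $w_k$ are independent and orthogonal to her utilities. They form a semialgebraic set of dimension at most
$$\sum_i d_i+\sum_i(m-d_i)=nm.$$
A continuous semialgebraic map from such a set to $\mathbb R^{nm}$ has finite fibers outside a closed set of smaller dimension, by semialgebraic triviality [2, Theorem 9.3.2]. Apply this to the projection onto $u$, for each of the finitely many choices of chains. ∎

## 5 When Outcomes Are Not Determinate

Without sincerity, a voter can be indifferent among approving neither, either, or both of two candidates. Two such voters can break the dimension count.

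**Theorem 3 (A continuum of perfect outcomes).** *For every $m\ge9$ and $n\ge16$, there are a candidate $B$, a nonempty open set $\mathcal U\subseteq\mathbb R^{nm}$, and a nonempty open interval $J$ with the following property. For every $u\in\mathcal U$ and every $\omega\in J$, approval voting has a perfect equilibrium in which $B$ wins with probability $\omega$.*

The election contains two races, $A$ against $B$ and $A'$ against $B'$. Four *gates* decide which race, if either, is in front. Two *switchers* move both races at once, in steps of two votes. Each race also has a *hedger*, who mixes over all subsets of its two candidates. A hedger needs three indifference equations, and parity will make the third one the same for both hedgers. The remaining voters are *anchors*, who do not randomize.

### 5.1 The Election

The *main* candidates are $A,B,A',B'$ and the members of $\mathcal F=\{F_1,F_2,F_3,F_4\}$, indexed modulo four. The other $m-8\ge1$ candidates form a set $\mathcal Z$ of *threats*. Sixteen voters have the following *prescribed* ballots.

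| Voter | Prescribed ballots |
|---|---|
| Gate $\ell\in\{1,2,3,4\}$ | $\{A,B\}\cup(\mathcal F\setminus\{F_{\ell-1}\})$ if $x_\ell=0$; $\{A',B'\}\cup(\mathcal F\setminus\{F_\ell\})$ if $x_\ell=1$ |
| Switcher $j\in\{1,2\}$ | $\mathcal F\cup\{B,B'\}$ if $y_j=0$; $\mathcal F\cup\{A,A'\}$ if $y_j=1$ |
| Hedger $H$ | $\mathcal F\cup\{A',B'\}$, with $A$ added if $\alpha=1$ and $B$ added if $\beta=1$ |
| Hedger $H'$ | $\mathcal F\cup\{A,B\}$, with $A'$ added if $\alpha'=1$ and $B'$ added if $\beta'=1$ |
| Eight anchors | $\mathcal Z\cup G$, with $G$ equal to $\{F_1\}$, $\{F_2\}$, $\{F_3\}$, $\{F_4\}$, $\{A,A'\}$, $\{A,A'\}$, $\{B,B'\}$, $\{A,B,A',B'\}$, respectively |

All variables in the table are bits. Put $k=\sum_\ell x_\ell$ and $s=y_1+y_2$. After subtracting nine, the scores are
$$
\begin{aligned}
v_A&=s-1-k+\alpha, & v_B&=-s-k+\beta,\\
v_{A'}&=s-1-(4-k)+\alpha', & v_{B'}&=-s-(4-k)+\beta',\\
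v_{F_\ell}&=x_{\ell+1}-x_\ell-1, & v_Z&=-1\quad(Z\in\mathcal Z).
\end{aligned}\tag{1}
$$

For seventeen voters, replace the last anchor by two anchors casting $\mathcal Z\cup\{A,A'\}$ and $\{B,B'\}$. Two further anchors casting $\mathcal Z\cup\mathcal F$ and $\{A,B,A',B'\}$ raise all scores equally. Thus (1) is attainable, up to a common constant, for every $n\ge16$. We use this normalization throughout.

Call $\ell$ an *ascent* if $x_\ell=0$ and $x_{\ell+1}=1$. Candidate $F_\ell$ has score zero at an ascent and a negative score otherwise. If $1\le k\le3$, an ascent exists. If $k=0$, then $A$ or $B$ has a nonnegative score, and if $k=4$, so does $A'$ or $B'$. The top score is therefore always nonnegative, and no threat wins.

A *prescribed profile* is a mixed profile using only prescribed ballots. It has twelve coordinates:
$$\xi_\ell=\Pr(x_\ell=1),\quad \eta_j=\Pr(y_j=1),\quad a=\mathbb E\alpha,\quad b=\mathbb E\beta,\quad c=\mathbb E[\alpha\beta],$$
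and the corresponding $a',b',c'$. The outcome is affine in each voter's coordinates. Voter $i$ is indifferent among her prescribed ballots exactly when $u_i$ is orthogonal to the derivatives of $\pi$ in those coordinates. This gives twelve equations.

### 5.2 Two Voters, One Equation

Define
$$g(\eta_1,\eta_2)=\Pr(s=1)-\Pr(s=0)=2\eta_1+2\eta_2-3\eta_1\eta_2-1.$$
For later use, call $\mathcal F\cup\{A,B'\}$ and $\mathcal F\cup\{B,A'\}$ a switcher's *crossing* ballots.

**Lemma 4 (Parity).** *At every prescribed profile,*
$$\frac{\partial\pi}{\partial c}=\frac{\Pr(k=0)}2\,g\,(\mathbf e_A-\mathbf e_B),\qquad
\frac{\partial\pi}{\partial c'}=\frac{\Pr(k=4)}2\,g\,(\mathbf e_{A'}-\mathbf e_{B'}).$$
*The formulas also hold when switchers may use crossing ballots. In that case, $\eta_j$ denotes the probability of approving $A$ in the first formula and of approving $A'$ in the second.*

*Proof.* Let $s$ count the switchers approving $A$. Without the ballot of $H$, the lead of $A$ over $B$ is the odd number $2s-1$. We compute the coefficient of $\alpha\beta$ in the winner lottery.

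If $k\ge1$, some candidate outside $\{A,B\}$ has a nonnegative score. For $s=0$ we have $v_A<0$, and for $s\ge1$ we have $v_B<0$. At most one of $\alpha,\beta$ matters, so the coefficient is zero.

If $k=0$, all candidates outside $\{A,B\}$ have negative scores. For $s=0,1,2$, the lotteries are
$$\mathbf e_B+\tfrac12\alpha(1-\beta)(\mathbf e_A-\mathbf e_B),\qquad
\mathbf e_A+\tfrac12\beta(1-\alpha)(\mathbf e_B-\mathbf e_A),\qquad \mathbf e_A.$$
Averaging their $\alpha\beta$ coefficients gives the first formula. The second is symmetric. ∎

Thus $g=0$ satisfies two indifference equations at once, for all utilities. Let $\mathcal M$ consist of the prescribed profiles with
$$\xi\in(0,1)^4,\qquad 0<\eta_2<\tfrac13,\qquad \eta_1=\frac{1-2\eta_2}{2-3\eta_2}.$$
This set has eleven coordinates, and $g=0$ on it. Write the other ten indifference equations as $E(\sigma,u)=0$, and put
$$\mathcal I=\{(\sigma,u)\in\mathcal M\times\mathbb R^{nm}:E(\sigma,u)=0\}.$$

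Ten equations in eleven unknowns suggest a curve of solutions. Three things could still go wrong. The equations might be solvable only for special utilities, the outcome might be constant along the curve, or some voter might prefer a ballot that is not prescribed.

The next lemma excludes the first two possibilities. Call a point of $\mathcal I$ *regular* if the Jacobian of $(E,\pi_B)$ in the eleven coordinates of $\mathcal M$ is nonsingular.

**Lemma 5 (Regular points).** *Regular points are dense in $\mathcal I$.*

Appendix A proves this by a calculation at one convenient point.

### 5.3 From Indifference to Equilibrium

The threats deal with the third possibility. A voter who withholds a prescribed approval risks lowering the top score to $-1$, where the threats join the tie. Additional approvals, in turn, take probability from candidates she values.

**Lemma 6 (Strict incentives).** *There is a point $(\sigma^*,u^*)\in\mathcal I$ such that:*

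1. *every prescribed ballot has positive probability;*
2. *each anchor's utility vector is the indicator of her ballot;*
3. *every non-prescribed ballot is strictly worse than the voter's prescribed ballots, unless it differs from an anchor's ballot only by omitting threats.*

Appendix B gives the utilities and checks every deviation. Against a prescribed profile, the exceptional deviations in part 3 do not change the outcome, because threats never win.

*Proof of Theorem 3.*

*A curve of equilibria.* By Lemma 5, there is a regular point so close to $(\sigma^*,u^*)$ that parts 1 and 3 of Lemma 6 still hold. The anchors' utilities do not enter $E$, so we can also keep part 2.

The implicit function theorem gives an open set $\mathcal U$, an open interval $J$, and a smooth map $\sigma(u,\omega)\in\mathcal M$ satisfying
$$E(\sigma(u,\omega),u)=0,\qquad \pi_B(\sigma(u,\omega))=\omega.$$
After shrinking $\mathcal U\times J$, all these points are regular and satisfy parts 1 and 3. Lemma 4 supplies the two remaining indifference equations. Hence every $\sigma(u,\omega)$ is a Nash equilibrium.

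Choose $u^0\in\mathcal U$ satisfying part 2, with $u^0_H(A)\ne u^0_H(B)$ and $u^0_{H'}(A')\ne u^0_{H'}(B')$. Fix $\omega^0\in J$. It suffices to prove that $\sigma=\sigma(u,\omega)$ is perfect for all $(u,\omega)$ near $(u^0,\omega^0)$.

*The trembles.* Write $[V]$ for the point mass on ballot $V$. For switcher 1, abbreviate $[\mathcal F\cup\{X,Y\}]$ to $[XY]$. Choose one prescribed ballot $U_i$ for each voter, and put
$$d_i=\sum_{V\text{ not prescribed for }i}\bigl([V]-[U_i]\bigr).$$
To the vector $d_i$ of switcher 1, add
$$\Lambda\bigl([AB']+[BA']-[AA']-[BB']\bigr),$$
where $\Lambda>0$ will be chosen below. Consider the profiles
$$\tilde\sigma+\varepsilon d+\zeta\bigl([AB']-[BA']\bigr).\tag{2}$$
Here $\tilde\sigma$ is a prescribed profile near $\sigma$, and the last term applies to switcher 1. We allow signed weights for the moment.

*Restoring indifference.* The twelve indifference expressions are combinations of payoffs of prescribed ballots, so they are polynomials in the profile. Let $I,I'$ be the two not included in $E$. At $\varepsilon=0$, Lemma 4 gives
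$$I=\chi\,g(\eta_1+\zeta,\eta_2),\qquad I'=\chi'\,g(\eta_1-\zeta,\eta_2),$$
where $\chi=\frac12\Pr(k=0)(u_H(A)-u_H(B))\ne0$, and $\chi'\ne0$ is defined symmetrically.

Put $g_1=2-3\eta_2>0$. At $\sigma$, the differentials of $I,I'$ in $(\tilde\sigma,\zeta)$ are
$$\chi(\mathrm dg+g_1\,\mathrm d\zeta),\qquad \chi'(\mathrm dg-g_1\,\mathrm d\zeta).$$
They are independent and vanish on the tangent space of $\mathcal M$, on which $E$ has rank ten. The twelve equations thus have full rank. They admit a smooth solution $(\tilde\sigma(\varepsilon),\zeta(\varepsilon))$ starting at $(\sigma,0)$.

*Positivity.* Differentiating $I=I'=0$ along this solution yields
$$\dot\zeta(0)=\frac1{2g_1}\left(\frac{\partial_dI'}{\chi'}-\frac{\partial_dI}{\chi}\right),$$
where $\partial_d$ is the derivative in direction $d$. The $\Lambda$-term changes neither the probability of approving $A$ nor that of approving $A'$. By Lemma 4, $\dot\zeta(0)$ is therefore independent of $\Lambda$.

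It is also continuous in $(u,\omega)$, so one constant $\Lambda$ exceeds $|\dot\zeta(0)|$ throughout a neighborhood of $(u^0,\omega^0)$. In (2), every non-prescribed ballot then has weight $\rho\varepsilon+O(\varepsilon^2)$. Its rate $\rho$ is $1$ or $1+\Lambda\pm\dot\zeta(0)$, and is positive. For small $\varepsilon>0$, the profile is completely mixed.

*Best responses.* Every voter is exactly indifferent among her prescribed ballots, and the strict comparisons in part 3 persist. Only an anchor's option of omitting threats remains.

Her loss from this deviation is zero when all other ballots are prescribed. Its coefficient of $\varepsilon$ is the sum of her expected losses under single trembles, weighted by their rates. At $u^0$, each of these losses is nonnegative by Lemma 1.

One loss is strictly positive. Let gate 1 tremble by adding $\mathcal Z$ to a prescribed ballot. By (1), with positive probability the threats then tie at zero with exactly one main candidate, whom the anchor does not approve. Omitting threats raises that candidate's chances.

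The coefficient of $\varepsilon$ is thus positive at $(u^0,\omega^0)$, and by continuity nearby. For all small $\varepsilon>0$, every $\sigma_i$ is a best response to (2). ∎

### 5.4 Scoring Rules

Under $t$-approval, every ballot contains exactly $t$ candidates. Plurality and negative plurality are the cases $t=1$ and $t=m-1$, and both are generically determinate [4, 6].

**Corollary 7 ($t$-approval).** *For $t\ge8$, $m\ge3t+9$, and $n=16$, the $t$-approval rule is not generically determinate.*

*Proof.* Start with the nine-candidate election, whose prescribed ballots have at most eight members. Add $m-9$ candidates with arbitrary utilities, and form three disjoint lists of $t$ new candidates. Assign every voter a list, using each list at most six times. Fill her prescribed ballots to size $t$ from that list.

After any unilateral deviation, each new candidate has at most seven votes, while some original candidate has at least eight. Every deviation is therefore equivalent to an approval deviation in the original election. The equilibria of Theorem 3 remain Nash equilibria, with the same outcomes. ∎

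## 6 Discussion

**Summary of findings.** Generic determinacy of approval voting does not extend from three candidates to arbitrarily many. It holds for sincere equilibria, but trembling-hand perfection does not restore it in general.

**What gives determinacy, and what removes it.** Sincere ballots are ordered, so monotonicity prevents their effects from cancelling. A hedger's two approvals interact with opposite signs at gaps $-1$ and $+1$. Our election allows no other interaction, so the cancellation depends only on the probabilities of these two gaps. Running two races on the same switchers then makes one equation redundant.

**Equilibrium analysis in practice.** Our utilities form an open set, but we make no claim that it is large or typical. The result means that an analysis of general approval elections cannot justify isolated outcomes by genericity alone.

**Open questions.** The smallest number of candidates at which approval voting fails to be generically determinate lies between four and nine. We do not know whether the Borda rule is generically determinate. We also leave open whether properness or strategic stability restores finiteness.

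## A Proof of Lemma 5

We first compute the outcome on $\mathcal M$. We then reduce the lemma to finding one regular point, and construct such a point.

### A.1 The Outcome on $\mathcal M$

Put $r=\Pr(s=2)=\eta_1\eta_2$ and $q=(1-r)/2=\Pr(s=0)=\Pr(s=1)$. On $\mathcal M$,
$$\frac{\mathrm dr}{\mathrm d\eta_2}=\frac{2(1-\eta_2)(1-3\eta_2)}{(2-3\eta_2)^2}>0,$$
so $r$ can replace $\eta_2$ as a coordinate. Conditional on the gates, (1) gives the following lotteries.

- If $k=0$, then $B$ receives $\theta=q\bigl(1+\frac{b-a}2\bigr)$, and $A$ receives the rest.
- If $k=1$, then $B$ receives $\lambda=qb/2$. Together, $A$ and $B$ receive $\kappa=\bigl(r+(q+r)a+qb\bigr)/2$. The candidate at the unique ascent receives the rest.
- If $k=2$ and there are $h\in\{1,2\}$ ascents, then $A$ receives $ra\bigl(\frac{1-a'}{h+1}+\frac{a'}{h+2}\bigr)$, and $A'$ receives the symmetric amount. Their total is $\nu_h$, where
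$$\nu_1=r\Bigl(\frac{a+a'}2-\frac{aa'}3\Bigr),\qquad \nu_2=r\Bigl(\frac{a+a'}3-\frac{aa'}6\Bigr).$$
The candidates at the ascents share the rest equally.
- The cases $k=3,4$ mirror $k=1,0$, with primed candidates and quantities $\lambda',\kappa',\theta'$.

### A.2 One Regular Point Suffices

The equations $E=0$ are linear in utilities. Throughout $\mathcal M$, they can be solved for the same ten utility entries.

Gate $\ell$'s equation determines her utility for $F_\ell$, since $F_\ell$ wins with positive probability when $x_\ell=0$ and never when $x_\ell=1$.

A switcher's equation determines her utility for $B$. Indeed, increasing $s$ weakly lowers the probability that $B$ wins, and does so strictly from $s=0$ to $s=1$ when $k=0$.

The two equations of $H$ determine her utilities for $A,B$. Their coefficient matrix is strictly diagonally dominant, because
$$\partial_a(\pi_A+\pi_B)>0\ge\partial_a\pi_B,\qquad \partial_b(\pi_A+\pi_B)>0\ge\partial_b\pi_A.$$
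The same argument applies to $H'$.

Hence $\mathcal I$ is parametrized rationally by the original coordinates of $\mathcal M$ and the remaining utilities. The Jacobian determinant is a rational function of these parameters, with no poles on the domain. If it is nonzero at one point, it is nonzero on a dense subset.

### A.3 A Regular Point

Take $\xi_\ell=1/2$ for every gate, $a=b=c=a'=b'=c'=0$, and any admissible $r$. By Lemma 4, neither $\pi_B$ nor the eight gate and hedger equations depend on $c,c'$ on $\mathcal M$. The Jacobian is therefore block triangular. We treat the switchers' two rows in the coordinates $c,c'$, and the other nine rows in $(\xi,a,b,a',b',r)$.

*The switchers.* When the hedgers add no approvals, $\pi_{F_1}$ is a constant minus a positive multiple of $\eta_1\eta_2$. We can thus make the switchers indifferent with utilities $\mathbf e_A+\gamma_1\mathbf e_{F_1}$ and $\mathbf e_{A'}+\gamma_2\mathbf e_{F_1}$, for suitable $\gamma_1,\gamma_2$. By Lemma 4, their block is diagonal, with nonzero entries $(2-3\eta_2)/32$ and $(2-3\eta_1)/32$.

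*The hedgers.* Give $H$ the utility $\mathbf e_{F_1}-\mathbf e_{F_3}$. Let $\varphi(x)$ be its average over the candidates at the ascents of $x$. Let $S_k$ be the sum of $\Pr(x)\varphi(x)$ over vectors $x$ with $k$ ones. Since $\varphi(x)=0$ when there are two ascents, her equations are
$$-\frac q2S_1=0,\qquad -\frac{q+r}2S_1-r\Bigl(\frac12-\frac{a'}3\Bigr)S_2=0.$$
At our point, $S_1=S_2=0$. Writing $\delta$ for a first-order variation, we have
$$4\,\delta S_1=\delta\xi_2-\delta\xi_4,\qquad 4\,\delta S_2=\delta\xi_2+\delta\xi_3-\delta\xi_4-\delta\xi_1.$$
Her two rows vanish exactly when $\delta\xi_1=\delta\xi_3$ and $\delta\xi_2=\delta\xi_4$.

Give $H'$ the utility $\mathbf e_{F_1}-\mathbf e_{F_2}+\mathbf e_{F_3}-\mathbf e_{F_4}+\mathbf e_A$. Her $b'$-equation holds, and its differential is a nonzero multiple of
$$\delta\xi_1-\delta\xi_2+\delta\xi_3-\delta\xi_4.$$
Whenever all $\xi_\ell$ are equal, rotation symmetry cancels the contribution of $\mathcal F$ to her payoff. Her $a'$-equation then reads $\partial\pi_A/\partial a'=0$, and this derivative is $-a$ times a positive function.

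The common kernel of the four hedger rows is therefore
$$L=\{\delta:\ \delta\xi_1=\dots=\delta\xi_4,\ \delta a=0\}.$$
It has five coordinates: the common value $\delta\xi$, and $\delta b,\delta a',\delta b',\delta r$.

*The gates.* Let $w=\partial\pi/\partial\xi_1$. We claim that
$$\delta\in L\ \text{ and }\ \delta w=\tau w\text{ for some }\tau\in\mathbb R\quad\Longrightarrow\quad\delta=0.\tag{3}$$
When all gates use the same probability $\xi$, rotation symmetry gives $w_{F_1}/w_{F_4}=-\xi/(1-\xi)$. Thus $\delta w=\tau w$ forces $\delta\xi=0$.

At $\xi=1/2$, summing the lotteries of Section A.1 over the eight values of $(x_2,x_3,x_4)$ gives
$$
\begin{aligned}
8w_B&=-(\theta+2\lambda), & 8(w_A+w_B)&=-(1+2\kappa),\\
8w_{B'}&=\theta'+2\lambda', & 8(w_{A'}+w_{B'})&=1+2\kappa',\\
8(w_{F_3}-w_{F_2})&=1-2\nu_1+\nu_2, & 8w_{F_4}&=\tfrac72-\kappa-\kappa'-\nu_1-\tfrac12\nu_2.
\end{aligned}\tag{4}
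$$
At our point, $\kappa=\kappa'=r/2$ and $\nu_1=\nu_2=0$. Moreover,
$$2\,\delta\nu_1-\delta\nu_2=\delta\nu_1+\tfrac12\delta\nu_2=\tfrac23r\,\delta a'.$$
The first two entries in the right column of (4) give $\delta\kappa=\delta\kappa'=\tau(1+r)/2$. The last entry on the left gives $\frac23r\,\delta a'=-\tau$. The last entry on the right then gives
$$-\tau(1+r)+\tau=\tau\bigl(\tfrac72-r\bigr).$$
Hence $\tau=0$ and $\delta a'=0$.

The first row of (4) now yields $-\delta r+3q\,\delta b=0$ and $\delta r+q\,\delta b=0$, so $\delta r=\delta b=0$. Finally, $\delta\kappa'=0$ gives $\delta b'=0$. This proves (3).

By (3), every linear functional on $L$ has the form $\delta\mapsto u\cdot\delta w$ for some $u\perp w$. By rotation, the same is true for each gate. Choose the four gates' utilities so that their equations hold and their rows restrict to $\delta\xi,\delta a',\delta b',\delta r$ on $L$.

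Only the direction of $b$ remains in the kernel, and $\partial\pi_B/\partial b>0$. The nine-row block is therefore nonsingular, and the point is regular. ∎

## B Proof of Lemma 6

Put $p=1/50$. In $\sigma^*\in\mathcal M$, let $\xi_\ell=1/2$ and $\eta_2=p$, and let $\alpha,\beta,\alpha',\beta'$ equal one independently with probability $p$. Part 1 follows.

The distribution of scores has a *mirror symmetry*. It replaces $x_\ell$ by $1-x_{2-\ell}$, exchanges primed and unprimed symbols, and exchanges $F_\ell$ with $F_{1-\ell}$.

Call a realization *calm* if $s\le1$ and $\alpha=\beta=\alpha'=\beta'=0$. This event is independent of the gates and has probability at least $(1-p)^5>6/7$.

Gates, switchers, and hedgers assign utility $-K$ to every threat. Call a ballot *safe* if no threat can win when it is cast against $\sigma^*_{-i}$. Prescribed ballots are safe. Once the utilities of main candidates are fixed, a sufficiently large $K$ makes every unsafe ballot strictly worse. It therefore suffices to compare safe ballots.

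We repeatedly use one observation. Suppose that, in some realization of the other ballots, the voter cannot lift any main candidate above zero. A safe ballot must then contain no threat, and must bring some main candidate to zero in that realization.

### B.1 Hedgers

Give $H$ utility zero for every main candidate. Consider realizations with $s\le1$ and $\alpha'=\beta'=0$.

If $k=2$ and $\ell$ is the only ascent, then $F_\ell$ is the only main candidate who can reach zero. If $k=4$, only $A'$ can do so when $s=1$, and only $B'$ when $s=0$. In each case, that candidate needs the approval of $H$.

A safe ballot thus contains $\mathcal F\cup\{A',B'\}$ and no threat. The safe ballots are exactly her four prescribed ballots, and each pays zero. The argument for $H'$ is symmetric.

### B.2 Gates

By rotation, consider gate 1. Give her utility one for $F_2,F_3$ and zero for the other main candidates. Her prescribed ballots
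$$U_0=\{A,B,F_1,F_2,F_3\},\qquad U_1=\{A',B',F_2,F_3,F_4\}$$
have equal payoffs by mirror symmetry. Calm realizations impose the following requirements on a safe ballot.

| $x_2x_3x_4$ | The ballot must contain |
|---|---|
| $011$ | $F_2$ |
| $001$ | $F_3$ |
| $110$ | $F_1$ or $F_4$ |
| $000$ | $F_4$, or both $A$ and $B$ |
| $111$ | $F_1$, or both $A'$ and $B'$ |

Every safe ballot therefore contains $\mathcal F$, or is $U_0$ plus a subset of $\{A',B'\}$, or is $U_1$ plus a subset of $\{A,B\}$.

Under a ballot containing $\mathcal F$, candidate $F_2$ or $F_3$ can win only at $011$, $001$, $101$, or $010$. The payoffs there are at most $1,1,\frac12,\frac12$, so the expected payoff is at most $3/8$. Under $U_0$, the corresponding calm payoffs are $1,1,\frac12,1$. Its expected payoff exceeds $\frac67\cdot\frac7{16}=\frac38$.

Adding $A'$ to $U_0$ creates a tie with $F_2$ at $011$ when $s=1$ and $\alpha'=1$. Adding $B'$ does so when $s=0$ and $\beta'=1$. By Lemma 1, no other realization and no further addition compensates for this loss. Additions to $U_1$ are symmetric.

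### B.3 Switchers

Give a switcher utility one for $\mathcal F$, zero for $A,A'$, and $\gamma$ for $B,B'$. The probability that $B$ or $B'$ wins is strictly higher under $\mathcal F\cup\{B,B'\}$ than under $\mathcal F\cup\{A,A'\}$. We can therefore choose $\gamma$ to make her indifferent.

Let $y$ be the other switcher's bit. Consider realizations with $y=0$ in which the hedgers add no approvals. Taking $k=0$, $k=4$, or $k=2$ with one ascent shows that a safe ballot contains $\mathcal F$, meets both pairs $\{A,B\}$ and $\{A',B'\}$, and contains no threat. Conversely, every such ballot keeps the top score nonnegative and is safe.

Suppose a safe ballot contains both $A$ and $B$. One of them has the lowest utility among main candidates, namely $\min\{0,\gamma\}$. Removing that candidate leaves a safe ballot and weakly helps, by Lemma 1. It strictly helps when $k=1$, $y=0$, and $H$ adds only that candidate, since it removes her from a tie with a member of $\mathcal F$. The same reasoning applies to $A',B'$. A best response thus contains exactly one candidate from each pair.

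Let $V(X,Y)$ be the payoff of $\mathcal F\cup\{X,Y\}$, and consider
$$V(A,A')+V(B,B')-V(A,B')-V(B,A').\tag{5}$$
If $k\le1$, neither primed candidate can win. If $k\ge3$, neither $A$ nor $B$ can win. These realizations contribute zero to (5).

If $k=2$, both choices matter only when $y=\alpha=\alpha'=1$. With $h$ ascents, the contribution is then
$$\frac h{h+2}+1-\frac{2h}{h+1}>0.$$
Hence (5) is positive. Mirror symmetry gives $V(A,B')=V(B,A')$, so both crossing ballots are strictly worse than the prescribed ones.

### B.4 Anchors

Partition the main candidates into the six *blocks* $\{A,A'\}$, $\{B,B'\}$, and $\{F_1\},\dots,\{F_4\}$. An anchor's ballot is $G$ or $\mathcal Z\cup G$, where $G$ is a union of some, but not all, blocks. Her utility is the indicator of that ballot. By Lemma 1, each omission of an approved candidate and each addition of an unapproved candidate weakly hurts, whatever the other ballots are. This is the dichotomous dominance of Brams and Fishburn [3].

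Call two main candidates *adjacent* if each is the sole winner in some calm realization in which the other has score $-1$. By (1), the following candidates are adjacent.

- The two members of either race are adjacent: take $k=0$ or $k=4$, and vary $s$.
- Each of $A,B,A',B'$ is adjacent to each $F_\ell$: take $k=0$ or $k=4$, and then change one gate to create an ascent at $\ell$.
- Any two members of $\mathcal F$ are adjacent: place the only ascent at one of them and the only descent at neither.

In particular, every main candidate has an adjacent candidate in every other block.

Omitting a member of $G$ therefore lets a candidate outside the ballot tie for the lead in a realization where the anchor previously received payoff one. Adding a main candidate outside $G$ has the same effect. So does adding a threat, in any calm realization whose sole winner lies in $G$.

Every deviation other than omitting only threats includes one of these strictly harmful changes. Perform that change first; the remaining changes weakly hurt. This proves part 3 and completes the lemma. ∎
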